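\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\I}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{d_{\max}}
\newcommand{\convdist}{\stackrel{d}{\longrightarrow}}

\title{The vertices left unmatched by the Karp--Sipser algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Karp--Sipser algorithm, random graph, matching, reflected Brownian motion}

\begin{document}

\begin{abstract}
We study the number of vertices left unmatched by the second phase of the Karp--Sipser algorithm. On the Erd\H{o}s--R\'enyi graph with $N$ vertices and mean degree $c>e$, we prove that this number, divided by $N^{1/5}$, converges in distribution and with all moments to an explicit multiple of an integral of a reflected Brownian motion with drift. This proves a conjecture of Aronson, Frieze and Pittel, together with the distributional form proposed by Goldschmidt and Krea\v{c}i\'c. We also find the limit throughout the critical window $c=e+O(N^{-2/5})$, and for a class of degree sequences which includes the regular graphs.

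Along the way, we prove the limit theorem of Goldschmidt and Krea\v{c}i\'c for the algorithm itself, in place of their approximating model of a spreading fire. An extra term appears, which on the Erd\H{o}s--R\'enyi graph reverses the sign of the drift.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model}

The Karp--Sipser algorithm \cite{KS} builds a matching in a finite graph one edge at a time. If there is a vertex of degree 1 (a \emph{leaf}), it chooses a uniform leaf and takes its edge. Otherwise it takes a uniform edge, and we say that it \emph{sets a fire}. Both ends of the edge are deleted, isolated vertices are discarded, and the procedure is repeated until no edges remain. Phase I consists of the steps before the first fire, and Phase II of the others. Let $F$ be the number of fires and $U$ the number of vertices which become isolated during the run. Let $A$ be the number which become isolated in Phase II.

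To describe the limit of $A$, take a standard Brownian motion $W$ and put
\[
f(s)=W_s+s^{-2},\qquad R_s=f(s)-\min_{0<r\le s}f(r),\qquad \vartheta_\lambda=\inf\{s>0:f(s)\le\lambda\},
\]
\[
\Xi_\lambda=\int_{\vartheta_\lambda}^\infty \frac{R_s}{s^3}\,ds,\qquad -\infty\le\lambda\le\infty .
\]
Thus $\Xi_{-\infty}=0$, while $\Xi:=\Xi_\infty$ is the integral over $(0,\infty)$. We shall see that $0<\E\Xi<\infty$. Let
\[
\psi(z)=\frac{z}{1-e^{-z}},\qquad J(z)=\psi(z)+\log\psi(z)-z .
\]
The function $J$ increases from $1$ to $\infty$ on $[0,\infty)$. For $c\ge e$ let $z_*$ solve $J(z_*)=\log c$, and for $c<e$ let $z_*=0$. Define
\[
\kappa(c)=\left(\frac{216\,\psi(z_*)}{c}\exp\left(-\int_0^{z_*}\frac{dz}{1+\psi(z)}\right)\right)^{1/5}.
\]

\begin{thm}\label{thm:ER}
Run the algorithm on the uniform graph $\mathbb G(N,M)$ with $N$ vertices and $M$ edges. Suppose that $c_N=2M/N\to c\in(0,\infty)$ and $(6N^2/e^7)^{1/5}(c_N-e)\to\lambda\in[-\infty,\infty]$. Then
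\[
N^{-1/5}A\convdist\kappa(c)\,\Xi_\lambda,
\]
with convergence of all moments. In particular, if $c>e$ then $N^{-1/5}\E A\to\kappa(c)\,\E\Xi\in(0,\infty)$.
\end{thm}

The same limit arises for other degree distributions. Consider degree sequences on $N$ vertices, with $n_k$ vertices of degree $k$, such that the following hold.
\begin{itemize}
\item[(D1)] We have $n_k/N\to\pi_k$ for each $k$, and $\sum_kk^pn_k/N\to\sum_kk^p\pi_k<\infty$ for each $p\ge0$.
\item[(D2)] The function $g(\theta)=\sum_k\pi_k\theta^k$ satisfies $2g''g''''<3(g''')^2$ on $(0,1]$.
\end{itemize}
Let $\bar w$ be the solution on $[0,1]$ of
\begin{equation}\label{ode}
-\bar w'(y)=\frac{g''(\bar w+y)}{g''(\bar w+y)+\max\{g'(1),\int_0^1g''(\bar w+sy)\,ds\}},\qquad \bar w(1)=0,
\end{equation}
and put
\[
b_k=g^{(k)}(\bar w(0)),\qquad \gamma=\frac{3b_3^2-2b_2b_4}{48b_2}>0,\qquad \kappa_g=\left(\frac{b_3^4}{512\gamma^3}\right)^{1/5}.
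\]

\begin{thm}\label{thm:deg}
On a uniform simple graph whose degrees are at least 2 and satisfy {\rm(D1)} and {\rm(D2)}, we have $N^{-1/5}A\convdist\kappa_g\,\Xi$, with convergence of all moments.
\end{thm}

This applies, for example, to random $r$-regular graphs for every $r\ge3$. Both theorems rest on a result for graphs in which almost all degrees are 2. Given $x,b\ge0$ and $a\in\mathbb R$, define for $u\ge1$
\[
Z_u=x+a(1-u^{-2})+\sqrt{3b}\,(W_u-W_1),\qquad K_u=\max_{1\le v\le u}(-Z_v)_+,\qquad Y_u=Z_u+K_u .
\]

\begin{thm}\label{thm:fire}
Let $m\to\infty$, and take a uniform simple graph with $n_k$ vertices of degree $k$, where
\[
\frac{n_1}{m}\to x,\qquad \frac{n_3}{m^2}\to b,\qquad \frac1m\left(n_4-\frac{9n_3^2}{8n_2}\right)\to a .
\]
Suppose also that $m=o(n_3)$, $n_4=O(m)$, $n_2\le m^{O(1)}$ and $\sum_{k\ge5}kn_k\le m^{o(1)}$. Then
\[
\frac1m(F,U)\convdist\left(\frac12\int_1^\infty\frac{dK_u}{u^2},\ \frac12\int_1^\infty\frac{Y_u}{u^3}\,du\right).
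\]
If $b>0$, then also $A/m\convdist\frac12\int_\tau^\infty Y_uu^{-3}du$, where $\tau$ is the first zero of $Y$.
\end{thm}

\subsection{Motivation: the conjecture and the fire model}

For $M=\lfloor cN/2\rfloor$ with $c>e$, Aronson, Frieze and Pittel \cite{AFP} proved that
\[
C_1N^{1/5}(\log N)^{-75/2}\le \E A\le C_2N^{1/5}(\log N)^{12},
\]
and conjectured that $N^{-1/5}\E A$ converges. Goldschmidt and Krea\v{c}i\'c \cite{GK} suggested that $N^{-1/5}A$ should also converge in distribution. Theorem~\ref{thm:ER} proves both statements. It also determines the error made by the algorithm.

\begin{cor}\label{cor}
Let $\mathcal D$ be the size of a maximum matching of $\mathbb G(N,M)$ minus the size of the Karp--Sipser matching. If $2M/N\to c>e$, then $N^{-1/5}\mathcal D\convdist\frac12\kappa(c)\,\Xi$, with convergence of all moments.
\end{cor}

The closest work to ours is \cite{GK}. There, each path of vertices of degree 2 is replaced by an edge of exponential length, and its parity by a fair coin. The algorithm becomes a fire on a multigraph with degrees 3 and 4, and each clash between two flames stands for half an unmatched vertex. Theorem 1 of \cite{GK} gives the joint limit of the numbers of fires and clashes in two regimes. The accuracy of the approximation is left open there.

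Theorem~\ref{thm:fire} gives both of these limits for the pair $(F,2U)$ in the algorithm itself. For their first regime, take $m=\sqrt{n_3}$, $x=0$ and $b=1$. With $u=(1-t)^{-1/3}$, their processes $X^a_t$ and $L^a_t$ are $u^{-2}Y_u$ and $\int_1^uv^{-2}dK_v$. For their second regime, take $x=b=0$ and $a=1$, which gives the limit $(0,1/4)$.

The new feature is the term $9n_3^2/(8n_2)$, which reflects a small bias in the parities of the paths. Near the end of Phase II on the Erd\H{o}s--R\'enyi graph, this term is asymptotic to $\frac32n_4$. So $a$ is negative there, whereas the fire model only produces $a\ge0$.

The process $f$ and the time $\vartheta_0$ are due to Budzinski, Contat and Curien \cite{BCC} and Budzinski and Contat \cite{BC}. They used them to describe the graph left by Phase I at criticality, which for $\mathbb G(N,M)$ is done in \cite{BC} when $c_N=e+O(N^{-1/2})$. Those papers do not treat Phase II. The central limit theorems for the matching number in \cite{Kre,GKSS} concern the larger scale $\sqrt N$.

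For given degrees, Bohman and Frieze \cite{BF} proved that $O(N^{1-\eps})$ vertices remain unmatched when the degrees are bounded and at least 2 and $(k\pi_k)$ is log-concave. An improvement was announced in \cite{BB}. We check in the Appendix that the distributions of \cite{BF} satisfy (D2), so Theorem~\ref{thm:deg} gives the limit law for them.

\subsection{Our analysis}

We reveal the graph as the algorithm runs, using independent clocks on the half-edges as in Janson and Luczak \cite{JL}. The main tool is an exact martingale for the generating function of the remaining degrees, which controls them up to the last step. It shows that the number of leaves has negative drift in Phase II, so that few vertices are lost until about $N^{3/5}$ edges remain. At that point Theorem~\ref{thm:fire} applies. From \cite{GK} we take the idea of a reflected diffusion limit, its reduction to a reflected Brownian motion, and the separate treatment of the end of the process.

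Section~\ref{sec:chain} sets up the Markov chain, and Section~\ref{sec:fluid} proves the estimates for the degrees. Section~\ref{sec:bulk} deals with the bulk of Phase II, and Section~\ref{sec:one} with Phase I on the Erd\H{o}s--R\'enyi graph. The diffusion limit is in Section~\ref{sec:diff}. In Section~\ref{sec:end} we control the last steps and prove the theorems.

\section{The Markov chain}\label{sec:chain}

We work with the configuration model, in which the half-edges are paired uniformly. Write $G(\theta)=\sum_kn_k\theta^k$, $H_0=G'(1)$, and $\dm$ for the maximum degree. Under (D1) we put $m=N^{1/5}$ and $h=N^{3/5}$, and we note that $G^{(k)}/N\to g^{(k)}$ uniformly on $[0,1]$ for each $k$. In the setting of Theorem~\ref{thm:fire} we put $h=H_0$. In both cases $\dm=m^{o(1)}$ and $m\le H_0\le m^{O(1)}$.

The letters $C,\eps$ denote positive constants, and $\Lambda\ge1$ denotes a deterministic quantity of size $m^{o(1)}$. All three may change from line to line. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(m^{-p})$ for every $p$.

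We use two standard results. The first is Freedman's inequality \cite{Fr,vdG}: a martingale $\mathcal M$ started from 0, with jumps bounded by $j$, satisfies
\[
\Prob\big(|\mathcal M_t|\ge r\text{ and }\langle \mathcal M\rangle_t\le v\text{ for some }t\big)\le2\exp\big(-r^2/(2v+2jr)\big).
\]
The second \cite{Jan} is that, if $\dm=o(\sqrt{H_0})$ and $\nu_0=G''(1)/H_0$ is bounded, then
\begin{equation}\label{simple}
\Prob(\text{the multigraph is simple})=\exp(-\nu_0/2-\nu_0^2/4)+o(1).
\end{equation}
Conditioned on being simple, the multigraph is uniform. So moment bounds and convergence in probability pass to uniform simple graphs. Convergence in distribution is dealt with in Section~\ref{sec:end}.

\subsection{Construction}

Give the half-edges independent uniform labels in $(0,1)$. A half-edge is \emph{free} until it is \emph{activated} or \emph{drawn}. To draw is to take the free half-edge with the largest label. One step of the algorithm has three stages.
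\begin{enumerate}
\item If there is a leaf, delete a uniform leaf and activate its half-edge. If not, draw a half-edge, activate it and delete its vertex.
\item Draw a half-edge, pair it with the active one, and delete its vertex if this is still present.
\item While some deleted vertex has a free half-edge, activate one such half-edge without looking at the labels, draw another half-edge, and pair the two.
\end{enumerate}
Draws in stages 1 and 2 are \emph{killing}, and draws in stage 3 are \emph{pruning}. On a simple graph this is the Karp--Sipser algorithm.

Let a \emph{level} $y$ decrease from 1 to 0. A draw takes place when $y$ passes the label of a free half-edge, and everything else is instantaneous. Given the past, the free labels are independent and uniform on $(0,y)$. So each free half-edge is drawn at rate $1/y$. Let $\chi(y)$ be 1 if the next draw is pruning and 0 otherwise. Let $n_j(y)$ be the number of undeleted vertices with $j$ unpaired half-edges, and put
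\[
w(y)=\int_y^1\chi(u)\,du,\qquad \Pi_y(s)=\sum_{j\ge2}n_j(y)s^j .
\]

After $i$ steps, let $y_i$ be the level, $H_i$ the number of unpaired half-edges and $X_i$ the number of leaves. Let $F_i,U_i,A_i$ be the contributions to $F,U,A$ so far. We write $\E_i$ for expectation given the history up to this point, and $\Delta H_i=H_{i+1}-H_i$, and similarly for other processes. Given the history, the remaining graph is a configuration model. Put
\[
t_i=H_i/h,\qquad T(t)=\min\{i:t_i\le t\},\qquad \iota=\min\{i:X_i=0\},
\]
so that Phase II starts at time $\iota$. Since $\Delta H_i\le-2$, the sum of $1/H_i$ over all steps is at most $\Lambda$.

\subsection{Transition probabilities}

Fix a time $i$, and drop the indices $i$ and $y_i$. Let $p_k=kn_k(y_i)/H$, so that $p_1=X/H$. Define
\[
\xi=\Delta X-2\,\I{X=0}.
\]
Let $D,D_1,D_2,\dots$ be independent with law $(p_k)$, and put
\[
\xi^*=-1-\I{D=1}+\sum_{j=1}^{D-1}\big(\I{D_j=2}-\I{D_j=1}\big).
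\]

\begin{lem}\label{lem:step}
The increments $\xi,\Delta H,\Delta U$ are $O(\dm)$. Their joint conditional law is within total variation distance $\Lambda/H$ of that of
\[
\Big(\xi^*,\,-2D,\,\sum_{j=1}^{D-1}\I{D_j=1}\Big)\ \text{ if }X>0,\qquad (\xi^*+\xi^{*\prime},\,2-2D-2D',\,0)\ \text{ if }X=0,
\]
where $(\xi^{*\prime},D')$ is an independent copy of $(\xi^*,D)$.
\end{lem}

\begin{proof}
A step has at most $2\dm$ draws. Couple them with independent uniform choices from the $H$ half-edges present at its start. Except with probability $O(\dm^3/H)$, no choice lands on a vertex already involved in the step. In that case a killing draw at a vertex of degree $D$ leads to $D-1$ pruning draws. Each of these creates a leaf if it hits degree 2, and isolates a leaf if it hits degree 1.
\end{proof}

Write $\nu=\E[D-1]=\Pi''(1)/H$, and introduce
\begin{equation}\label{Qs}
\begin{aligned}
Q&=\int_0^1\Pi''(s)\,ds=H-X, & Q_3&=\int_0^1(1-s)\Pi'''(s)\,ds,\\
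Q_3'&=\int_0^1s\,\Pi'''(s)\,ds, & Q_4&=\int_0^1s(1-s)\Pi''''(s)\,ds .
\end{aligned}
\end{equation}
Integration by parts gives $Q_3=Q-\Pi''(0)$, $Q_3'=\Pi''(1)-Q$ and $Q_4=Q_3'-Q_3$. So, for any smooth function $\Pi$,
\begin{equation}\label{mubar}
\bar\mu:=\frac{Q_4}{Q}-\frac{Q_3Q_3'}{Q^2}=\frac{\Pi''(0)\Pi''(1)}{Q^2}-1 .
\end{equation}
Since $p_2=\Pi''(0)/H$, we get
\begin{equation}\label{mu}
\mu:=\E\xi^*=-1-p_1+\nu(p_2-p_1)=(1-p_1)^2\bar\mu-p_1(3-p_1+\nu),
\end{equation}
where the first term on the right is read as 0 if $Q=0$. Note that $|\xi^*|\le D+1$, and that $\xi^*=0$ if $D=D_1=2$. Lemma~\ref{lem:step} therefore gives, for each integer $p\ge2$,
\begin{equation}\label{moments}
\begin{gathered}
\E_i\xi=(1+\I{X=0})\mu+O(\Lambda/H),\qquad \E_i\Delta U=\nu p_1+O(\Lambda/H),\\
\E_i|\xi|^p\le\frac CH\Big(X+\sum_{k=3}^{p+1}\Pi^{(k)}(1)+\Lambda\Big).
\end{gathered}
\end{equation}
Finally, $0\le\Delta U_i\le2\dm$, and $e^r\le1+2r$ on $[0,1]$. So $\exp\big(\sum(\Delta U_i-2\E_i\Delta U_i)/(2\dm)\big)$ is a supermartingale. For sums between two stopping times, it follows that
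\begin{equation}\label{comp}
\Big\|\sum\Delta U_i\Big\|_p\le2\Big\|\sum\E_i\Delta U_i\Big\|_p+\Lambda .
\end{equation}

\section{Fluid limit approximations for the degrees}\label{sec:fluid}

\begin{lem}\label{lem:deg}
Fix $k\ge2$. W.o.p., for all $y\in(0,1]$ and $s\in[0,1]$,
\[
\Pi_y^{(k)}(s)=y^kG^{(k)}(w(y)+sy)+O\Big(\Lambda\sqrt{y^kG^{(k)}(1)}+\Lambda\Big).
\]
\end{lem}

\begin{proof}
Let $\Gamma=G^{(k)}(1)$. We may assume that $\Gamma\ge1$, and we put $y_*=\Gamma^{-1/k}$. It is enough to treat $y\ge y_*$, since for smaller $y$ the main term is at most 1 and $\Pi_y^{(k)}(s)\le\Pi_{y_*}^{(k)}(1)$.

For $\theta\in[0,1]$, define
\[
\mathcal M_\theta(y)=y^{-k}\,\Pi_y^{(k)}\Big(\frac{\theta-w(y)}y\Big)=\sum_v(d_v)_k\,y^{-d_v}(\theta-w(y))^{d_v-k}.
\]
The sum is over undeleted vertices of current degree $d_v\ge k$, and $(d)_k$ is the falling factorial. As $y$ decreases between draws, a term with $d_v=d$ changes at rate
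\[
d\,(d)_k\,y^{-d-1}(\theta-w)^{d-k}-\chi\,(d)_{k+1}\,y^{-d}(\theta-w)^{d-k-1}.
\]
At rate $d/y$, it jumps to $\chi\,(d-1)_k\,y^{1-d}(\theta-w)^{d-1-k}$. Since $d(d-1)_k=(d)_{k+1}$, the two effects cancel. So $\mathcal M_\theta$ is a martingale started from $G^{(k)}(\theta)$.

The intervals $[w(y),w(y)+y]$ are nested, and shrink as $y$ decreases. Stop $\mathcal M_\theta$ when $\theta$ leaves them. Until then $(\theta-w)/y\in[0,1]$, so a jump at level $u$ has size at most $\dm^ku^{-k}$.

Let $S(u)$ be the number of vertices with at least $k$ labels below $u$. This is a sum of independent indicators, with mean at most $\Gamma u^k$. By Chernoff's bound at dyadic levels and monotonicity, w.o.p.\ $S(u)\le\Lambda\Gamma u^k$ for all $u\ge y_*$. Jumps occur at rate at most $\dm S(u)/u$. On this event, therefore,
\[
\langle\mathcal M_\theta\rangle(y)\le\Lambda\int_y^1u^{-2k}\,\Gamma u^{k-1}du\le\Lambda\Gamma y^{-k}.
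\]
By Freedman's inequality at dyadic levels, w.o.p.\ we have $|\mathcal M_\theta(y)-G^{(k)}(\theta)|\le\Lambda\sqrt{\Gamma y^{-k}}$ whenever $y\ge y_*$ and $\theta\in[w(y),w(y)+y]$.

A union bound gives this for all $\theta$ in a grid of mesh $m^{-C}$. In the range considered, both terms are $m^{O(1)}$-Lipschitz in $\theta$. Taking $C$ large, we obtain the bound for all $\theta$. Now put $\theta=w(y)+sy$.
\end{proof}

Let $H(y)$ be the number of free half-edges at level $y$, so that $|H(y_i)-H_i|\le1$.

\begin{lem}\label{lem:w}
Assume {\rm(D1)} and {\rm(D2)}, and fix $\delta>0$. The following hold w.o.p.
\begin{itemize}
\item[(a)] $H(y)\ge H_0y^2-\Lambda\sqrt N$ for all $y$, and $H(y)\le H_0y^2+\Lambda\sqrt N$ for $y\ge y_\iota$.
\item[(b)] Uniformly for $y\ge\delta$, we have $\displaystyle w(y)=\int_y^1\frac{\Pi_u''(1)}{\Pi_u''(1)+H(u)}\,du+o(1)$.
\item[(c)] $w(1/2)\ge\theta_0$, for a constant $\theta_0\in(0,1/2)$.
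\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\mathcal N$ count the draws. Each draw lowers $H(y)$ by 1 or 2. In Phase I it lowers it by 2, except at the last draw. So, as $y$ decreases,
\[
y^{-2}H(y)+2\int_y^1u^{-2}\big(d\mathcal N(u)-H(u)\,du/u\big)
\]
is non-decreasing, and it is constant before the last draw of Phase I. The integral is a martingale with jumps at most $y^{-2}$ and predictable variation at most $H_0y^{-4}$. Apply Freedman's inequality at dyadic levels $y\ge1/N$, and use monotonicity for smaller $y$.

(b) Let $P(y)\le2\dm$ count the unpaired half-edges at deleted vertices, excluding the one activated in stage 1. A killing draw at an undeleted vertex of degree $d$ raises $P$ by $d-1$. A pruning draw at an undeleted vertex lowers it by 1. Other draws occur at rate at most $2\dm/y$, and change $P$ by at most 2. The martingale part of $P$ is w.o.p.\ $O(\Lambda\sqrt N)$ on $[\delta,1]$. Hence
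\[
\int_y^1\big[(1-\chi(u))\Pi_u''(1)-\chi(u)H(u)\big]\frac{du}u=O(\Lambda\sqrt N),\qquad y\ge\delta .
\]
The weight $u/(\Pi_u''(1)+H(u))$ is a product of two monotone functions. By (a), its supremum and total variation on $[\delta,1]$ are $O(1/N)$. Insert this weight in the integral and integrate by parts.

(c) By Lemma~\ref{lem:deg}, $\Pi_u''(1)\ge Ng''(1/2)/4-o(N)$ for $u\ge1/2$. The denominator in (b) is $O(N)$, and the claim follows.
\end{proof}

Let $\sigma$ be the first $i$ such that $H_i=0$, or such that one of the following has failed at some level $y\ge y_i$:
\begin{itemize}
\item the estimate of Lemma~\ref{lem:deg}, for the finitely many $k$ needed in the argument at hand;
\item under (D1) and (D2), parts (a) and (c) of Lemma~\ref{lem:w}.
\end{itemize}
This is a stopping time, and w.o.p.\ it is the end of the algorithm. All our counts are at most $m^{O(1)}$, so stopping at $\sigma$ affects neither limits in distribution nor moments. From now on the process is stopped at $\sigma$.

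\section{The bulk of Phase II}\label{sec:bulk}

Throughout this section we assume (D1) and (D2). Leaves may be present initially.

\begin{lem}\label{lem:drift}
For $i<\sigma$ and each integer $p\ge2$,
\[
\E_i\xi\le-\eps\Big(\frac HN+\frac XH\Big)+\frac\Lambda H,\qquad \E_i|\xi|^p\le C\sqrt{\frac HN}+\frac{CX+\Lambda}H,\qquad \E_i\Delta U\le\frac{CX+\Lambda}H .
\]
\end{lem}

\begin{proof}
Write $y=y_i$ and $w=w(y_i)$. We have $w+y\ge\theta_0$, so $\int_0^1G''(w+sy)\,ds$ is of order $N$. Lemma~\ref{lem:deg} gives
\begin{equation}\label{rough}
\eps Ny^2-\Lambda\le Q\le CNy^2+\Lambda,\qquad \Pi^{(k)}(1)\le CNy^k+\Lambda .
\end{equation}
As $Q\le H$, we get $\nu\le C+\Lambda/H$, and $\Pi^{(k)}(1)\le CH\sqrt{H/N}+\Lambda$ for $k\ge3$. The last two bounds now follow from \eqref{moments}.

For the first bound, we claim that
\[
\rho:=\frac{G''(w)\,G''(w+y)}{\big(\int_0^1G''(w+sy)\,ds\big)^2}\le1-\eps y^2 .
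\]
Condition (D2) says that $(g'')^{-1/2}$ has positive second derivative on $(0,1]$. So for large $N$, the function $\phi=(G''/N)^{-1/2}$ satisfies $\phi''\ge\eps$ on $[\theta_0,1]$.

If $y\le1/2$, then $w\ge\theta_0$. Put $L(s)=(1-s)\phi(w)+s\phi(w+y)$. We have $\phi(w+sy)\le L(s)-\eps y^2s(1-s)$, and so
\[
\int_0^1\frac{ds}{\phi(w+sy)^2}\ge(1+\eps y^2)\int_0^1\frac{ds}{L(s)^2}=\frac{1+\eps y^2}{\phi(w)\phi(w+y)} .
\]
This gives the claim. For $y\ge1/2$, the same convexity argument shows that the ratio formed with $g$ in place of $G$ is less than 1; this is trivial if $g''(w)=0$. Compactness and uniform convergence then give the claim in this case too.

Suppose that $y\ge N^{-1/4}$, so that $Q$ is of order $Ny^2$. We use Lemma~\ref{lem:deg} in \eqref{Qs}. The main terms of $Q_3,Q_3'$ are $O(Ny^3)$, and that of $Q_4$ is $O(Ny^4)$. The errors are $O(\Lambda\sqrt Ny)$ for $Q$, $O(\Lambda\sqrt Ny^{3/2})$ for $Q_3$ and $Q_3'$, and $O(\Lambda\sqrt Ny^2)$ for $Q_4$. Applying \eqref{mubar} to $s\mapsto G(w+sy)$, we find
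\begin{equation}\label{mubar2}
\bar\mu=\rho-1+O(\Lambda N^{-1/2}).
\end{equation}
Since $\Lambda N^{-1/2}\le\eps y^2/2+\Lambda^2/(\eps Ny^2)$, it follows that
\begin{equation}\label{mubar3}
\bar\mu\le-\eps Q/N+\Lambda/Q .
\end{equation}
If $y<N^{-1/4}$, then $Q_4\le\Lambda$ and $Q\le C\sqrt N$ by \eqref{rough}. So $\bar\mu\le Q_4/Q$ and $Q/N\le C/Q$, and \eqref{mubar3} holds again.

By \eqref{mu}, we now have $\mu\le-\eps(1-p_1)^3H/N-2p_1+\Lambda/H$. Since $H/N\le C$, the first bound follows on decreasing $\eps$.
\end{proof}

Let $X^*(t)=\max\{X_i:\iota\le i\le T(t)\}$, where an empty maximum is 0.

\begin{prop}\label{prop:bulk}
For every $p\ge1$ there is a constant $C$ such that, for all large $N$ and all $t\ge1$,
\[
\|X^*(0)\|_p\le Cm,\qquad \|X^*(t)\|_p+\|A_{T(t)}\|_p\le Cmt^{-1/4}.
\]
\end{prop}

\begin{proof}
We may assume that $t\le H_0/h$, since otherwise $T(t)=0$. Then $mt^{-1/4}\ge\eps N^{1/10}$, which absorbs any term $\Lambda$.

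Let $V=(X-2)_+$, and fix an integer $\ell>\max(p,9)$. By the definition of $\xi$, we have $V_{i+1}\le(V_i+\xi_i)_+$, even when $X_i=0$. Write $r=\sqrt{H/N}$. Taylor's formula and Lemma~\ref{lem:drift} give
\begin{align*}
\E_i\Delta(V^\ell)&\le\ell V^{\ell-1}\E_i\xi+C\big(V^{\ell-2}\E_i\xi^2+\E_i|\xi|^\ell\big)\\
&\le-\eps r^2V^{\ell-1}-\eps V^\ell/H+Cr(V^{\ell-2}+1)+\Lambda(V^{\ell-1}+1)/H .
\end{align*}
By Young's inequality, the last term is at most $\eps V^\ell/(2H)+\Lambda/H$. The sum of the first and third terms is at most $Cr^{3-\ell}$. Alternatively, the third term is at most $\eps V^\ell/(2H)+C((rH)^{\ell/2}+1)/H$. Since $H=t_im^3$ and $r=t_i^{1/2}/m$, we obtain
\[
\E_i\Delta(V^\ell)\le\frac{Cm^\ell\min\{t_i^{(5-\ell)/2},\,t_i^{3\ell/4}\}+\Lambda}{H_i}.
\]
Recall that $\Delta H_i\le-2$ and $\ell\ge10$. The sum of the right-hand side over all $i$ is therefore surely at most $Cm^\ell$, and its sum over $i<T(t)$ is at most $C(mt^{-1/4})^\ell$.

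As $V_\iota=0$, the maximal inequality for non-negative supermartingales gives
\[
\Prob(X^*(t)>2+v)\le C(mt^{-1/4}/v)^\ell,\qquad \Prob(X^*(0)>2+v)\le C(m/v)^\ell .
\]
This proves the bounds on $X^*$. Grouping the steps by the dyadic range of $t_i$, we have
\[
\sum_{\iota\le i<T(t)}\frac{X_i}{H_i}\le\sum_{j\ge0}X^*(2^jt).
\]
The bound on $A_{T(t)}$ now follows from Lemma~\ref{lem:drift} and \eqref{comp}.
\end{proof}

\begin{prop}\label{prop:w}
We have $\sup_y|w(y)-\bar w(y)|\to0$ in probability.
\end{prop}

\begin{proof}
Lemma~\ref{lem:deg} gives $\Pi_y''(1)=Ny^2g''(w+y)+o(N)$. It also shows that the number of half-edges at undeleted vertices of degree at least 2 is $Ny^2\int_0^1g''(w+sy)\,ds+o(N)$. We claim that
\[
H(y)=Ny^2\max\Big\{g'(1),\int_0^1g''(w+sy)\,ds\Big\}+o_\Prob(N),
\]
uniformly in $y$. The lower bound follows from the above and Lemma~\ref{lem:w}(a). The upper bound follows from Lemma~\ref{lem:w}(a) in Phase I, and from $X^*(0)=o_\Prob(N)$ in Phase II.

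By Lemma~\ref{lem:w}(b), $w$ thus solves the integral form of \eqref{ode} on $[\delta,1]$, with error $o_\Prob(1)$. The right-hand side of \eqref{ode} is Lipschitz on $\{w,y\ge0,\ w+y\le1\}$, so Gronwall's lemma gives convergence on $[\delta,1]$. Both $w$ and $\bar w$ are 1-Lipschitz, so we may let $\delta\to0$.
\end{proof}

\section{Phase I on the Erd\H{o}s--R\'enyi graph}\label{sec:one}

Given its degrees, $\mathbb G(N,M)$ is a uniform simple graph. W.o.p.\ the degrees satisfy
\begin{equation}\label{poisson}
\dm\le\log N,\qquad |n_k-Ne^{-c_N}c_N^k/k!|\le\sqrt N\log N\quad\text{for all }k .
\end{equation}
Indeed, $\mathbb G(N,M)$ arises by choosing $2M$ independent uniform endpoints and conditioning on an event of probability bounded away from 0. For independent endpoints, \eqref{poisson} follows from binomial tail bounds and the bounded differences inequality.

It therefore suffices to prove Theorem~\ref{thm:ER} for deterministic degrees satisfying \eqref{poisson} and $H_0=c_NN$. These satisfy (D1) and (D2) with $g(\theta)=e^{c(\theta-1)}$. Moreover, uniformly on $[0,1]$,
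\begin{equation}\label{Gpoisson}
G''(\theta)=(1+O(\Lambda N^{-1/2}))\,Nc_N^2e^{c_N(\theta-1)} .
\end{equation}
Put $q(z)=\psi(z)-z=z/(e^z-1)$. Direct calculation gives
\[
\frac{z\psi'}{\psi}=1-q,\qquad \psi q=\frac{(z/2)^2}{\sinh^2(z/2)},\qquad zJ'=1-\psi q>0,\qquad J(z)=1+\frac{z^2}{24}+O(z^4).
\]

We first solve \eqref{ode}. For Poisson degrees this equation describes the fluid limit found in \cite{KS,AFP}.

\begin{lem}\label{lem:const}
If $g(\theta)=e^{c(\theta-1)}$ with $c\ge e$, then $b_k=c^k\kappa(c)^5/216$ and $\kappa_g=\kappa(c)$.
\end{lem}

\begin{proof}
Put $z=cy$ and $\zeta(z)=g''(\bar w(y)+y)/c$. Then \eqref{ode} becomes
\[
(\log\zeta)'=\frac1{1+\min(\zeta,\psi)},\qquad \zeta(c)=c .
\]
On $[z_*,c]$ the solution is given by $\zeta+\log\zeta-z=\log c$, because $J\ge\log c$ there, so that this function satisfies $\zeta\le\psi$. On $[0,z_*]$ it is
\[
\zeta(z)=\psi(z_*)\exp\Big(-\int_z^{z_*}\frac{dv}{1+\psi(v)}\Big).
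\]
Indeed, this function is at least $\psi$, because $(\log\psi)'-1/(1+\psi)=J'/(1+\psi)\ge0$. Finally, $b_k=c^{k-1}\zeta(0)$ and $\gamma=b_4/48$, so $\kappa_g^5=216\,\zeta(0)/c$.
\end{proof}

\begin{prop}\label{prop:one}
Assume \eqref{poisson} and the hypotheses of Theorem~\ref{thm:ER}, and write $T=T(t)$.
\begin{itemize}
\item[(a)] If $\lambda=\infty$, then $\Prob(\iota\le T)\to1$ for each $t>0$.
\item[(b)] If $\lambda=-\infty$, then $\Prob(\iota>T)\to1$ for each $t>0$.
\item[(c)] If $\lambda$ is finite, then for each $\delta>0$,
\[
\lim_{t\to\infty}\liminf_{N\to\infty}\Prob\left(\iota>T,\ \Big|N^{2/5}\Big(\frac{X_T}{H_T}+\frac{c_N-e}{2e}\Big)-\frac{et}{48}\Big|\le\delta\right)=1 .
\]
\end{itemize}
\end{prop}

\begin{proof}
We show that a certain quantity is almost conserved in Phase I. At time $i$, put
\[
z=c_N\sqrt{H/H_0},\qquad \hat\nu=(1-p_1)\psi(z),\qquad I=\hat\nu+\log\hat\nu-z .
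\]
Then $I_0=\log c_N+O(\Lambda N^{-1/2})$, and
\begin{equation}\label{JI}
J(z)-I=p_1\psi(z)-\log(1-p_1)\ge2p_1 .
\end{equation}
Fix $t$ and let $\delta_N=(1-\log c_N)_+$. Let $\sigma'$ be the minimum of $\sigma$, $\iota$, $T$ and the first time that $|I-\log c_N|>z$. For $i<\sigma'$, \eqref{JI} gives $p_1\le C(z+\delta_N)$. Lemma~\ref{lem:w}(a) gives $(c_Ny_i)^2=z^2+O(\Lambda N^{-1/2})$, so $1-p_1\ge\eps$ by \eqref{rough}.

Write $\bar\nu=\Pi''(1)/Q=\nu/(1-p_1)$. We use \eqref{mubar2}, \eqref{Gpoisson}, Lemma~\ref{lem:deg}, and the fact that $\psi q$ is a smooth function of $z^2$. These give
\begin{equation}\label{approx}
\bar\mu=\psi(z)q(z)-1+O(\Lambda N^{-1/2}),\qquad \bar\nu=\psi(z)+O(\Lambda N^{-1/2}/z).
\end{equation}
The increments of $p_1$ and $z$ are $O(\Lambda/H)$. By Lemma~\ref{lem:step} and \eqref{mu}, up to errors $O(\Lambda/H)$,
\begin{align*}
H\,\E_i\Delta p_1&=\mu+2(1+\nu)p_1=(1-p_1)\big[(1-p_1)\bar\mu+p_1(\bar\nu-1)\big],\\
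H\,\E_i\Delta z&=-z(1+\nu),\\
H\,\E_i\Delta\log\hat\nu&=-(1-p_1)\bar\mu-p_1(\bar\nu-1)-(1-q(z))(1+\nu).
\end{align*}
Substitute \eqref{approx} in the last line. The main terms add up to $q-\psi=-z$. Since $1-q=O(z)$, the error is $O(\mathcal E)$, where $\mathcal E=\Lambda N^{-1/2}(1+\delta_N/z)$. Consequently
\[
H\,\E_i\Delta I=-(1+\hat\nu)z+z(1+\nu)+O(\mathcal E)=O(\mathcal E).
\]
We also have $\E_i(\Delta H)^2\le C$ by Lemma~\ref{lem:step} and \eqref{rough}, and $\E_i\xi^2\le C(z+\delta_N)$ by Lemma~\ref{lem:drift}. So $\E_i(\Delta I)^2\le C(z+\delta_N)/H^2$.

Sum over the steps with $H_i>tN^{3/5}$, and apply Doob's inequality. We obtain
\begin{equation}\label{conserved}
\E\max_{i\le\sigma'}|I_i-\log c_N|\le Ct^{-1/4}N^{-2/5}+O\big(\Lambda N^{-1/2}+\Lambda N^{-3/10}\sqrt{\delta_N}\big),
\end{equation}
where $C$ does not depend on $t$. The right-hand side is $o(N^{-1/5})$, while $z$ is at least of order $N^{-1/5}$ up to time $T$. So $\sigma'=\iota\wedge T$ with probability tending to 1. Note also that the $O(\cdot)$ term in \eqref{conserved} is $o(N^{-2/5}+\delta_N)$.

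By \eqref{JI}, we have $I\le J(z)$, with equality at time $\iota$. Also,
\[
J(z_T)=1+\big(ct/24+o(1)\big)N^{-2/5}.
\]
If $\iota>T$, then $I_T\le J(z_T)$, and \eqref{conserved} rules this out in case (a). If $\iota\le T$, then $I_\iota\ge J(z_T)$. This is ruled out in case (b), and in case (c) it has vanishing probability as $t\to\infty$. Finally, in case (c), \eqref{JI} at time $T$ reads
\[
(2+o(1))\,p_1=\frac{et}{24}N^{-2/5}-\frac{c_N-e}{e}-(I_T-\log c_N)+o(N^{-2/5}).
\]
Another application of \eqref{conserved} completes the proof.
\end{proof}

\section{The diffusion limit}\label{sec:diff}

\subsection{The limiting process}

\begin{lem}\label{lem:limit}
We have $0<\E\Xi<\infty$. For each finite $\lambda$, the map $\ell\mapsto\Xi_\ell$ is almost surely continuous at $\lambda$. The integrals in Theorem~\ref{thm:fire} are almost surely finite, and $u^{-2}Y_u\to0$ almost surely.
\end{lem}

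\begin{proof}
For $r\le s$ we have $r^{-2}-s^{-2}\ge2s^{-3}(s-r)$. So $R_s$ is stochastically at most the maximum on $[0,s]$ of a Brownian motion with drift $-2s^{-3}$. Hence $\E R_s\le\min(s^3/4,\sqrt s)$, which gives $\E\Xi<\infty$. Positivity is clear.

Almost surely, $f$ goes below $\lambda$ immediately after $\vartheta_\lambda$. So $\vartheta_\ell$, and with it $\Xi_\ell$, is continuous at $\lambda$. The remaining claims hold because $Y_u$ and $K_u$ are almost surely $O(u^{2/3})$.
\end{proof}

\subsection{The invariance principle}

For the rest of this section we assume the hypotheses of Theorem~\ref{thm:fire}. They imply that $n_3^2=O(mn_2)$, that $m\ll n_3\ll h\sim2n_2$, and that, uniformly on $[0,1]$,
\begin{equation}\label{Gfire}
G''=(1+o(1))h,\qquad G'''=(6+o(1))n_3,\qquad G''''=24n_4+O(\Lambda),\qquad G^{(5)}\le\Lambda .
\end{equation}

\begin{prop}\label{prop:inv}
In the configuration model, in the topology of uniform convergence on compact subsets of $[1,\infty)$,
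\[
\frac1m\big(u^2X_{T(u^{-2})},F_{T(u^{-2})},U_{T(u^{-2})}\big)\convdist\Big(Y_u,\ \frac12\int_1^u\frac{dK_v}{v^2},\ \frac12\int_1^u\frac{Y_v}{v^3}\,dv\Big).
\]
If $b>0$, this holds jointly with $t_\iota^{-1/2}\convdist\tau$.
\end{prop}

\begin{proof}
Fix $\delta\in(0,1)$ and $B>x$. Stop the process at $T(\delta)$, or earlier if $X$ exceeds $Bm$. Before this time we have $p_1=O(m/h)=o(1)$. Write $t=t_i$. Lemma~\ref{lem:deg} and \eqref{Gfire} give $y_i^2=t+o(1)$, and then
\[
Q_3,\ Q_3',\ Hp_3=(3+o(1))\,n_3t^{3/2},\qquad Q_4=4n_4t^2+o(m),\qquad \nu=1+o(1).
\]
By \eqref{mubar} and \eqref{mu},
\[
\mu=\frac{4n_4t}h-\frac{9n_3^2t}{h^2}-4p_1+o\Big(\frac mh\Big)=\frac{4amt}h-4p_1+o\Big(\frac mh\Big).
\]
The main contributions to $\E(\xi^*)^2$ come from the events $\{D=2,D_1=3\}$ and $\{D=3,D_1=D_2=2\}$. Each has probability $(1+o(1))p_3$ and gives $|\xi^*|=1$. All other cases contribute $o(p_3)+O(m/h)$. So, at a step with $X>0$,
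\begin{equation}\label{local}
\E_i\xi=\frac{4amt}h-4p_1+o\Big(\frac mh\Big),\qquad \E_i\xi^2=\frac{(6b\sqrt t+o(1))\,m^2}h,\qquad \E_i|\Delta H+4|=o(1).
\end{equation}
At a step with $X=0$, these three quantities are $O(m/h)$, $O(m^2/h)$ and $O(1)$ respectively.

Since $2F_i=X_i-X_0-\sum_{j<i}\xi_j$, the expected number of fires before we stop is $O(m)=o(h)$. In particular, $t_i=1-4i/h+o_\Prob(1)$ uniformly in $i$.

Put $\mathcal Y_i=X_i/(mt_i)$. We have the exact decomposition
\[
\Delta\mathcal Y_i=\Delta\mathcal Z_i+\Delta\mathcal K_i,\qquad \Delta\mathcal Z_i=\frac{\xi_i-p_1\Delta H_i}{mt_{i+1}},\qquad \Delta\mathcal K_i=\frac{2\,\I{X_i=0}}{mt_{i+1}},
\]
where $\mathcal Z_0=X_0/m$ and $\mathcal K_0=0$. Note that $t_{i+1}=t_i+O(\Lambda/h)$ and $|\Delta\mathcal Z_i|\le\Lambda/m$. When $X_i>0$, \eqref{local} gives
\[
\E_i\Delta\mathcal Z_i=\frac{4a+o(1)}h,\qquad \E_i(\Delta\mathcal Z_i)^2=\frac{6b\,t_i^{-3/2}+o(1)}h .
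\]
When $X_i=0$, both quantities are $O(1/h)$, so the fires contribute $o_\Prob(1)$ in total.

Thus the compensator of $\mathcal Z_i$ is $a(1-t_i)+o_\Prob(1)$. Its martingale part has predictable variation $3b(t_i^{-1/2}-1)+o_\Prob(1)$, and jumps tending uniformly to 0. By the martingale functional central limit theorem \cite[Theorem 7.1.4]{EK}, $\mathcal Z$ converges to $Z$ in the time scale $u=t^{-1/2}$. (To apply that theorem, we continue the martingale past the stopping time with independent increments.)

The process $\mathcal Y=\mathcal Z+\mathcal K$ is non-negative. Moreover, $\mathcal K$ increases only at zeros of $\mathcal Y$, and by jumps of size $O(1/m)$. Considering the last zero before time $i$, we see that
\[
\mathcal K_i=\max_{j\le i}(-\mathcal Z_j)_++O(1/m).
\]
Hence $(\mathcal Y,\mathcal K)$ converges to $(Y,K)$. Since $X_i\le m\mathcal Y_i$ and $Y$ is bounded on compact intervals, we can remove the constraint $X\le Bm$ by letting $B\to\infty$.

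Next, $F_i/m=\frac12\sum_{j<i}t_{j+1}\Delta\mathcal K_j$, which gives the second coordinate. By \eqref{moments}, the compensator of $U_i/m$ is $h^{-1}\sum_{j<i}\mathcal Y_j+o(1)$, and its martingale part has variance $O(\Lambda/m)$. A step lowers $t$ by $4/h$ on average and $|dt|=2u^{-3}du$, so we obtain the third coordinate.

Finally, if $b>0$, then almost surely $\tau<\infty$, $Y>0$ before $\tau$, and $K>0$ after $\tau$. So the first zero of $\mathcal Y$ converges to $\tau$.
\end{proof}

\section{The end of the process}\label{sec:end}

\begin{lem}\label{lem:end}
Let $i\le\sigma$ be a stopping time with $H_i\le h$. Suppose that, at every time $j$ with $i\le j<\sigma$,
\begin{equation}\label{endhyp}
\E_j\xi\le\frac{Cm}h-\frac{\eps X}H+\frac\Lambda H,\qquad \E_j\xi^2\le\frac{Cm^2}h+\frac{CX+\Lambda}H .
\end{equation}
Then
\[
\E_i\Big[X_\sigma+\sum_{j=i}^{\sigma-1}\frac{X_j}{H_j}\Big]\le C\big(X_i+m\sqrt{t_i}\big)+\Lambda .
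\]
\end{lem}

\begin{proof}
Let $V=(X-2)_+$, and take $\eps\le1$. As before, $V_{j+1}^2\le(V_j+\xi_j)^2$. Using \eqref{endhyp}, Young's inequality and $H\le h$, we find a constant $B$ such that
\[
\E_j\Delta(V^2)\le2V\E_j\xi+\E_j\xi^2\le-\frac{\eps V^2}H+\frac{Bm^2}h+\frac\Lambda H .
\]
Put $\Psi=(V^2+Bm^2H/h+4)^{1/2}$. Since $\Delta H\le-2$, we have $\E_j\Delta(\Psi^2)\le(\Lambda-\eps\Psi^2)/H$. By concavity of the square root,
\[
\E_j\Delta\Psi\le\frac{\E_j\Delta(\Psi^2)}{2\Psi}\le-\frac{\eps\Psi}{2H}+\frac\Lambda H .
\]
Now sum over $j$ and use $X\le2\Psi$.
\end{proof}

Under (D1) and (D2), condition \eqref{endhyp} holds from time $T(1)$ onwards. This follows from Lemma~\ref{lem:drift}, because $\sqrt{h/N}=m^2/h$.

\begin{prop}\label{prop:mom}
Under {\rm(D1)} and {\rm(D2)}, we have $\|A\|_p=O(N^{1/5})$ for every $p$.
\end{prop}

\begin{proof}
Let $S_i$ be the sum of $X_j/H_j$ over $\iota\vee T(1)\le j<i\wedge\sigma$, and let $S$ be its final value. By Proposition~\ref{prop:bulk}, Lemma~\ref{lem:drift} and \eqref{comp}, it is enough to show that $\|S\|_p=O(m)$ for $p\ge2$.

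We use an argument of Garsia \cite{Gar}. Lemma~\ref{lem:end} gives $\E_i[S-S_i]\le C\,\E_i[X^*(0)+m]$ for every $i$. Moreover,
\[
S^p=p\int_0^S(S-v)\,d(v^{p-1})\le p\sum_i(S-S_i)(S_{i+1}^{p-1}-S_i^{p-1}),
\]
and $S_{i+1}$ is known at time $i$. Hence $\E S^p\le Cp\,\E[(X^*(0)+m)S^{p-1}]$. H\"older's inequality and Proposition~\ref{prop:bulk} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fire}]
We start with the configuration model. For $i<\sigma$, Lemma~\ref{lem:deg} and \eqref{Gfire} give $hy_i^2\le2H+\Lambda$. Therefore
\[
\frac{\Pi'''(1)}H\le\frac{Cn_3}h+\frac\Lambda H,\qquad \frac{\Pi''''(1)}H\le\frac{Cm}h+\frac\Lambda H,\qquad \nu\le C+\frac\Lambda H .
\]
Recall that $n_3=O(m^2)$ and $n_3^2=O(mh)$. So \eqref{mubar}--\eqref{moments} give \eqref{endhyp}, together with
\[
-\E_i\xi\le\frac{Cm}h+\frac{CX+\Lambda}H,\qquad \E_i\Delta U\le\frac{CX+\Lambda}H .
\]
Let $T=T(\delta)$. We have $2(F-F_T)=X_\sigma-X_T-\sum_{j\ge T}\xi_j$, and at most $\delta h$ steps remain after $T$. Lemma~\ref{lem:end} thus yields
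\[
\E_T\big[(F-F_T)+(U-U_T)\big]\le C(X_T+m\sqrt\delta)+\Lambda .
\]
By Proposition~\ref{prop:inv}, $X_T/m$ converges in distribution to $\delta Y_{\delta^{-1/2}}$, which tends to 0 with $\delta$. Hence, for each $\eta>0$,
\begin{equation}\label{tail}
\lim_{\delta\to0}\limsup_{m\to\infty}\Prob\big((F-F_T)+(U-U_T)>\eta m\big)=0 .
\end{equation}

Now condition on the event $\mathcal S$ that the multigraph is simple. By \eqref{simple}, $\Prob(\mathcal S)\to e^{-3/4}$, so \eqref{tail} remains true. Every edge revealed by time $T$ has a deleted endpoint. So $\mathcal S=\mathcal S_1\cap\mathcal S_2$, where $\mathcal S_1$ says that the revealed edges form a simple graph and $\mathcal S_2$ says that the remaining graph is simple.

The remaining graph has $\nu=1+o_\Prob(1)$. By \eqref{simple}, the conditional probability of $\mathcal S_2$ given the history tends to $e^{-3/4}$ in probability. Comparing with $\Prob(\mathcal S)$, we see that $\Prob(\mathcal S_1)\to1$. Therefore conditioning on $\mathcal S$ changes the law of the history up to time $T$ by $o(1)$ in total variation. So Proposition~\ref{prop:inv} holds for the uniform simple graph.

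The theorem now follows from \eqref{tail}, Lemma~\ref{lem:limit} and \cite[Theorem 3.2]{Bil}, together with the identity $A=U-U_\iota$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ER} and~\ref{thm:deg}]
By Proposition~\ref{prop:mom}, it suffices to prove convergence in distribution. We work with the uniform simple graph. Given the history up to any step, the remaining graph is a uniform simple graph with its degrees.

Suppose first that $\lambda=-\infty$ in Theorem~\ref{thm:ER}. For each fixed $t\le1$, we have $t_\iota\le t$ with probability tending to 1, by Proposition~\ref{prop:one}(b). On this event, Lemma~\ref{lem:end} at time $\iota$ gives $\E_\iota A\le Cm\sqrt t+\Lambda$ in the configuration model. Hence $A/m\to0$ in probability.

In the remaining cases, write $\kappa=\kappa_g$. By Lemma~\ref{lem:const}, this equals $\kappa(c)$ in the setting of Theorem~\ref{thm:ER}. Fix a large $r$, and put $t=b_2r^2$ and $T=T(t)$. By Propositions~\ref{prop:bulk} and~\ref{prop:one}, we have $X_T=O(m)$ outside an event whose probability vanishes as $N\to\infty$ and then $r\to\infty$. We work outside this event, and along a subsequence on which $X_T/m$ converges in distribution to a limit $x$.

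At time $T$ we have $Q\sim tN^{3/5}$, so $y_T\to0$ by \eqref{rough}. Proposition~\ref{prop:w} and Lemma~\ref{lem:deg} then give $my_T\to r$, as well as
\[
\frac{n_k(y_T)}{m^{5-k}}\to\frac{b_kr^k}{k!}\quad(k=2,3,4),\qquad \sum_{k\ge5}kn_k(y_T)\le\Lambda,
\]
all in probability. So Theorem~\ref{thm:fire} applies conditionally to the remaining graph, with this $x$ and with
\[
a=-\gamma r^4,\qquad b=b_3r^3/6 .
\]

Put $\varrho=(b_3/(2\gamma^2))^{1/5}$ and $s_0=\varrho/r$. Then $\gamma\varrho^4=2\kappa$, so that $a=-2\kappa s_0^{-4}$ and $3b=4\kappa^2s_0^{-3}$. By Brownian scaling we may take
\[
Z_u=x+2\kappa s_0^{-2}\big(f(s_0u)-f(s_0)\big),
\]
with $f$ independent of $x$. Write
\[
\ell=f(s_0)-\frac{xs_0^2}{2\kappa},\qquad \tilde R_s=f(s)-\min\Big\{\ell,\ \min_{s_0\le v\le s}f(v)\Big\}.
\]
Then $Y_u=2\kappa s_0^{-2}\tilde R_{s_0u}$. Hence, for $u\ge1$,
\begin{equation}\label{scaled}
\frac12\int_u^\infty\frac{Y_v}{v^3}\,dv=\kappa\int_{s_0u}^\infty\frac{\tilde R_s}{s^3}\,ds .
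\end{equation}

\emph{Theorem~\ref{thm:deg}, and Theorem~\ref{thm:ER} with $\lambda=\infty$.} With probability tending to 1 we have $\iota\le T$, and then $A=A_T+(U-U_T)$. By Proposition~\ref{prop:bulk}, both $A_T/m$ and $x$ become negligible as $r\to\infty$. The limit of $(U-U_T)/m$ is \eqref{scaled} with $u=1$. Replacing $x$ by 0 changes $Y$ by at most $x$, and so changes this limit by at most $x/4$. With $x=0$, the limit is
\[
\kappa\int_{s_0}^\infty\Big(f(s)-\min_{s_0\le v\le s}f(v)\Big)\frac{ds}{s^3}.
\]
This increases to $\kappa\,\Xi$ as $s_0\downarrow0$. Letting $r\to\infty$ gives the result.

\emph{Theorem~\ref{thm:ER} with $\lambda$ finite.} Here $c=e$, so $b_k=e^{k-1}$, $\gamma=e^3/48$ and $\varrho^5=1152e^{-4}$. By Proposition~\ref{prop:one}(c) we may assume that $\iota>T$. Then $A$ is the Phase II count of the remaining graph, and the limit of $A/m$ is \eqref{scaled} with $u=\tau$.

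The quantity $xs_0^2/(2\kappa)$ is the limit of $48e^{-2}\varrho^{-2}N^{2/5}X_T/H_T$. Since $24e^{-3}\varrho^{-2}=(6/e^7)^{1/5}$, Proposition~\ref{prop:one}(c) shows that
\[
\frac{xs_0^2}{2\kappa}=s_0^{-2}-\lambda+o_\Prob(1)\qquad\text{as }r\to\infty .
\]
Hence $\ell=\lambda+W_{s_0}+o_\Prob(1)$ converges to $\lambda$ in probability. With probability tending to 1, we have $f>\ell$ on $(0,s_0]$. In that case $s_0\tau=\vartheta_\ell$, and $\tilde R=R$ from this time on, so the limit of $A/m$ is $\kappa\,\Xi_\ell$. Lemma~\ref{lem:limit} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The edges chosen in Phase I extend to a maximum matching \cite{KS}. So $2\mathcal D=A-A'$, where $A'\ge0$ counts the vertices missed by a maximum matching of the graph left by Phase I. Given its numbers of vertices and edges, that graph is uniform among graphs of minimum degree at least 2 \cite{AFP}.

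By \eqref{conserved} and Proposition~\ref{prop:one}(a), $J(z_\iota)\to\log c>1$ in probability. So $y_\iota$ is bounded away from 0. By Lemma~\ref{lem:deg}, the graph has linear size, and its mean degree is bounded and bounded away from 2.

Frieze and Pittel \cite{FP} proved that, with probability tending to 1, such a graph has a matching which misses one vertex in each isolated odd cycle and at most one other vertex. In the configuration model with $p_2$ bounded away from 1, the expected number of isolated cycles of length $k$ is $O(p_2^k)$. So $A'$ is tight. The result follows from Theorem~\ref{thm:ER} and the bound $0\le2\mathcal D\le A$.
\end{proof}

\section{Appendix: log-concave degree distributions}

\begin{lem}
Suppose that $\pi$ has bounded support and charges some $k\ge3$. If $(k\pi_k)$ is log-concave with no internal zeros, then {\rm(D2)} holds.
\end{lem}

\begin{proof}
Fix $\theta\in(0,1]$, and put
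\[
u_k=\sum_{l\ge k}(l-k+1)(l+1)\pi_{l+1}\theta^l,\qquad k\ge1 .
\]
This is a convolution of log-concave sequences, so it is log-concave. Exchanging the order of summation gives
\[
u_1=\theta g''(\theta),\qquad \sum_{k\ge2}u_k=\frac{\theta^2g'''(\theta)}2,\qquad \sum_{k\ge3}(k-2)u_k=\frac{\theta^3g''''(\theta)}6 .
\]
For $i,j\ge2$ we have $u_iu_j\ge u_1u_{i+j-1}$. The inequality is strict when $i=j$ is the largest index with $u_i>0$. Summing over $i,j\ge2$ gives $(g''')^2/4>g''g''''/6$, which is (D2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} J. Aronson, A. Frieze and B. G. Pittel. Maximum matchings in sparse random graphs: Karp--Sipser revisited. \emph{Random Structures Algorithms} 12 (1998), 111--177.

\bibitem{BB} D. Bal and P. Bennett. Improved analysis of the Karp--Sipser algorithm on random graphs with a prescribed degree sequence. AMS meeting abstract 1127-05-360, 2017.

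\bibitem{Bil} P. Billingsley. \emph{Convergence of Probability Measures}, 2nd edition. Wiley, 1999.

\bibitem{BF} T. Bohman and A. Frieze. Karp--Sipser on random graphs with a fixed degree sequence. \emph{Combin. Probab. Comput.} 20 (2011), 721--741.

\bibitem{BC} T. Budzinski and A. Contat. The critical Karp--Sipser core of Erd\H{o}s--R\'enyi random graphs. arXiv:2412.04328.

\bibitem{BCC} T. Budzinski, A. Contat and N. Curien. The critical Karp--Sipser core of random graphs. arXiv:2212.02463.

\bibitem{EK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{Fr} D. A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3 (1975), 100--118.

\bibitem{FP} A. Frieze and B. Pittel. Perfect matchings in random graphs with prescribed minimal degree. In \emph{Mathematics and Computer Science III}, Birkh\"auser, 2004, 95--132.

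\bibitem{Gar} A. M. Garsia. \emph{Martingale Inequalities: Seminar Notes on Recent Progress}. Benjamin, 1973.

\bibitem{vdG} S. van de Geer. Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Ann. Statist.} 23 (1995), 1779--1801.

\bibitem{GKSS} M. Glasgow, M. Kwan, A. Sah and M. Sawhney. A central limit theorem for the matching number of a sparse random graph. \emph{J. Lond. Math. Soc.} (2025); arXiv:2402.05851.

\bibitem{GK} C. Goldschmidt and E. Krea\v{c}i\'c. The spread of fire on a random multigraph. arXiv:1710.09898.

\bibitem{Jan} S. Janson. The probability that a random multigraph is simple. \emph{Combin. Probab. Comput.} 18 (2009), 205--225.

\bibitem{JL} S. Janson and M. J. Luczak. A simple solution to the $k$-core problem. \emph{Random Structures Algorithms} 30 (2007), 50--62.

\bibitem{KS} R. M. Karp and M. Sipser. Maximum matchings in sparse random graphs. In \emph{22nd Annual Symposium on Foundations of Computer Science}, IEEE, 1981, 364--375.

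\bibitem{Kre} E. Krea\v{c}i\'c. \emph{Some problems related to the Karp--Sipser algorithm on random graphs}. DPhil thesis, University of Oxford, 2017.

\end{thebibliography}
\end{document}
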